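# Thermodynamic potential of a rapidly rotating Bose gas beyond Hartree–Fock theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the thermodynamic potential of a harmonically trapped Bose gas whose rotation frequency approaches the radial trap frequency. We start from the three-dimensional many-body Hamiltonian with a short-range repulsion, hard spheres included. The temperature may be any fixed multiple of the Landau level spacing. Matching upper and lower bounds give the first interaction correction, of order $\sqrt a$ up to a logarithm, where $a$ is the scattering length. It is expressed through one universal function, the pressure of a classical field in the lowest Landau level. We then obtain the population of that level, the crossover temperature, the entropy and the averaged heat capacity, all with power-law error bounds.

## I. Introduction

Rotation acts on a trapped Bose gas like a magnetic field. When the rotation frequency $\Omega$ approaches the radial trap frequency $\omega_\perp$, the one-particle states merge into Landau levels, a regime reached in experiments [1,2]. The lowest Landau level (LLL) is then infinitely degenerate, and even a very weak repulsion decides how it is filled.

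The usual description at positive temperature is semiclassical Hartree–Fock (HF) theory [3]. With $\alpha=\Omega/\omega_\perp$ and $\omega_g^3=\omega_\perp^2\omega_z$, Hassan, El-Badry and Soliman [4] obtained from it

$$q=q_0+\frac1{1-\alpha^2}\Big(\frac{k_BT}{\hbar\omega_g}\Big)^3\Big[\zeta(4)+\frac{\mu}{k_BT}\zeta(3)\Big].\tag{1}$$

Here $q_0$ belongs to a single ideal mode, and $\mu$ is taken from Thomas–Fermi theory. Equation (1) has no error estimate, and its treatment of $q_0$ fails as $\alpha\to1$.

Rigorous free energies are known without rotation, for homogeneous [5] and trapped [6] gases. For rapid rotation, Lewin and Seiringer [7] derived the LLL contact model for the ground state, with errors that grow with the atom number. Further ground-state results are given in [8]. At positive temperature, the classical LLL field is familiar from superconductivity [9]. Jeevanesan and Moroz [10] studied it for bosons already projected onto the LLL with a contact interaction. The derivations of classical fields in [11] concern fixed traps or boxes and regular potentials.

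In this paper we prove, from the microscopic Hamiltonian, what replaces Eq. (1) at the centrifugal limit. The limit $\alpha\to1$ is taken at fixed $a$, so the gas has infinitely many atoms, and the higher levels are thermally populated. The main results are Eqs. (29) and (33). They include, as limiting forms, the two zeta-function terms of Eq. (1), and they evaluate the missing LLL term. To our knowledge, this is the first microscopic derivation of the thermodynamics of this regime. A logarithm similar to ours arises from quantum–classical matching in the planar gas [12].

Section II defines the system. Section III derives the thermodynamic potential, and Section IV the thermodynamic parameters. Section V concludes.

## II. Basic formalism

We use units $\hbar=m=k_B=\Omega=1$. Write $\beta=1/T$, $\gamma=\omega_z$, $x=(x_1,x_2,z)$ and $r^2=x_1^2+x_2^2$. Up to a constant, the one-particle Hamiltonian in the rotating frame is $h+\delta r^2$, where

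$$h=\tfrac12(p-A)^2+\tfrac12\gamma^2z^2-1-\tfrac\gamma2,\qquad A=(-x_2,x_1,0),\qquad \delta=\frac{1-\alpha^2}{2\alpha^2}.\tag{2}$$

On bosonic Fock space,

$$H=\sum_i(h+\delta r^2)_i+\sum_{i<j}v(x_i-x_j),\qquad q=\ln\operatorname{Tr}e^{-\beta(H-\mu\hat N)}.\tag{3}$$

The potential $v$ is radial and measurable, with values in $[0,\infty]$. It has scattering length $a>0$ and range $R_0\le C_0a$.

We use the following standard facts [13] about the solution of $\Delta f=vf$ with $f\to1$ at infinity. It is radial and nondecreasing, $0\le f\le1$, and $f=1-a/|s|$ for $|s|>R_0$. For $R>R_0$,

$$\int_{|s|<R}(|\nabla f|^2+vf^2)=4\pi a(1-a/R).$$

For bounded $v$, the function $G=vf$ satisfies

$$\int G=4\pi a,\qquad 1-f=G*\frac1{4\pi|s|}.\tag{4}$$

The scattering length of $\min(v,K)$ increases to $a$ as $K\to\infty$.

The levels of $h$ are $E=2n_\perp+\gamma n_z$, each with one state per area $\pi$. The states with $E=0$ are $\pi^{-1/2}w(x_1,x_2)\chi(z)$. Here $\chi$ is the normalized axial ground state, and $e^{r^2/2}w$ is an entire function of $x_1+ix_2$. Let $P$ project onto this level and $Q=1-P$. The corresponding number operators are $\hat N_0$ and $\hat N_+$, with expectations $N_0$ and $N_+$. We write $d\Gamma$ for second quantization.

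Our parameters are

$$g=4a\!\int\!\chi^4=a\sqrt{8\gamma/\pi},\qquad\lambda=\frac gT,\qquad\xi=\frac{\mu}{T\sqrt\lambda},\qquad\theta=a^{1/24}.\tag{5}$$

Thus $\sqrt\lambda$ is of order $\theta^{12}$. We also need the ideal-gas sums

$$\Pi_0(\mu)=-\sum_{E\ge0}\ln(1-e^{-\beta(E-\mu)}),\qquad\Pi_+(\mu)=-\sum_{E>0}\ln(1-e^{-\beta(E-\mu)}),\tag{6}$$

which run over the pairs $(n_\perp,n_z)$.

Throughout, $T$ lies in a fixed compact subset of $(0,\infty)$ and $a$ is sufficiently small. The constants $C$, $c$ and those in $O(\cdot)$ depend only on this set, $\gamma$ and $C_0$.

## III. Semiclassical approximation and its error

### A. Local density approximation

Set $\delta=0$, and let $Z_L^D$ be the partition function in the column $[0,L]^2\times\mathbb R$ with Dirichlet walls. The magnetic translations $u(x)\mapsto e^{iA(b)\cdot x}u(x-b)$ commute with $h$, so the position of the column is irrelevant. Columns at distance $R_0$ do not interact. By superadditivity, the dimensionless pressure

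$$\Pi(\mu)=\lim_{L\to\infty}\frac{\pi\ln Z^D_L}{L^2}=\sup_L\frac{\pi\ln Z_L^D}{(L+R_0)^2}\tag{7}$$

exists in $[0,\infty]$. It is convex and increasing.

If $L^2=\pi J$ with $J$ an integer, we may instead require invariance under the magnetic translations by $(L,0)$ and $(0,L)$. On this torus each pair $(n_\perp,n_z)$ carries $J$ states. Let $Z_L$ be its partition function and $\Pi_L=J^{-1}\ln Z_L$. Since $Z^D_{L-R_0}\le Z_L$ and $v\ge0$, we have $0\le\Pi\le\Pi_0$ for $\mu<0$.

We compare these geometries by standard localization [14]. For $1\le\ell\le L$, choose real functions $\eta_j(x)=\eta(x-jL)$, $j\in\mathbb Z^2$, supported in columns of side $L+\ell$, such that

$$\sum_j\eta_j^2=1,\qquad\sum_j|\nabla\eta_j|^2\le C\ell^{-2}.$$

The map $u\mapsto(\eta_ju)_j$ and its second quantization are isometries. They increase the kinetic energy by at most $C\ell^{-2}$ per atom. They multiply the interaction by $\sum_j\eta_j(x)^2\eta_j(y)^2\le1$. The min–max principle therefore gives, in the trap,

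$$q(\mu)\le\sum_j\ln Z^D_{L+\ell}\Big(\mu+C\ell^{-2}-\delta\min_{\operatorname{supp}\eta_j}r^2\Big).\tag{8}$$

Applied to a large homogeneous column, the same argument gives $\Pi(\mu)\le\pi L^{-2}\ln Z^D_{L+\ell}(\mu+C\ell^{-2})$.

Likewise, $u\mapsto\eta u$ maps the torus isometrically into one Dirichlet column. It has the same kinetic cost and does not increase the interaction. Hence $Z_L(\mu)\le Z^D_{L+\ell}(\mu+C\ell^{-2})$. Combining these bounds with Eq. (7), and using the grid spacing $L-2\ell$ for the upper bound, we get for $1\le\ell\le L/4$

$$(1-C\ell/L)\,\Pi_L(\mu-C\ell^{-2})\le\Pi(\mu)\le(1+C\ell/L)\,\Pi_L(\mu+C\ell^{-2}).\tag{9}$$

A lower bound on $q$ follows by filling the trap with separated Dirichlet columns and replacing $r^2$ by its maximum in each. This bound and Eq. (8) are Riemann sums of monotone functions that decay exponentially as $\mu\to-\infty$. Let $\delta\to0$, then $L\to\infty$, then $\ell\to\infty$. Whenever $\Pi$ is finite near $\mu$, we obtain

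$$\bar q(\mu):=\lim_{\delta\to0}\delta q=\int_{-\infty}^\mu\Pi(\mu')\,d\mu',\qquad\lim_{\delta\to0}\delta N=T\,\Pi(\mu).\tag{10}$$

The second relation follows from $N=T\partial_\mu q$ and the convexity of $q$.

### B. Classical field

On the torus use the measure $d\nu=d^2X/\pi$, of total mass $J$. The LLL functions $w$ form a $J$-dimensional subspace of $L^2(d\nu)$.

Write $w(X)=\langle K_X,w\rangle$ and $k(X)=\|K_X\|^2$. The kernel $K_X(Y)$ is the periodization of the planar kernel, whose modulus is $e^{-|X-Y|^2/2}$. Thus $k=1+O(e^{-cJ})$, and we may assume $\frac12\le k\le2$.

A magnetic translation followed by Cauchy's estimates gives, for $|Y-X|\le\frac12$,

$$|w(X)|^2+\frac{|w(Y)-e^{i\vartheta}w(X)|^2}{|Y-X|^2}\le C\int_{B(X,1)}|w|^2d\nu,\tag{11}$$

where the phase $\vartheta$ depends only on $X$ and $Y$.

Let $Dw=\prod_jd^2w_j/\pi$ in an orthonormal basis, and define

$$p_J(\xi)=\frac1J\ln\int\exp\Big[\int\big(\xi|w|^2-\tfrac12|w|^4\big)d\nu\Big]Dw.\tag{12}$$

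Let $b_J=\min J\|w\|^{-4}\int|w|^4d\nu\ge1$, with minimizer $w_0$ normalized by $\|w_0\|^2=J$. In the Gibbs variational principle, use a Gaussian measure with mean $\sqrt\rho\,w_0$ and variance $\sigma$ per mode. This gives

$$p_J\ge1+\ln\sigma+\xi(\rho+\sigma)-\tfrac12b_J\rho^2-(2\rho\sigma+\sigma^2)\max k.\tag{13}$$

Also, $\xi t-t^2/2\le-t+(\xi+1)^2/2$ implies $p_J\le(\xi+1)^2/2$. With $\rho=0$ in Eq. (13) and the convexity of $p_J$, it follows that

$$|p_J|\le C(1+\xi^2),\qquad|p_J'|\le C(1+|\xi|).\tag{14}$$

Differentiating Eq. (12), and rescaling $w$ in it, gives the moments

$$\big\langle\|w\|^2\big\rangle=Jp_J',\qquad\Big\langle\int|w|^4d\nu\Big\rangle=J(1+\xi p_J').\tag{15}$$

### C. Elimination of the short-range correlations

We now bound $H$ from below on the torus. We complete a square around the scattering solution, as in [15], and spend only the high-energy part of $h$, as in [16]. The new step is to replace the condensate amplitude in this square by a bounded operator. This makes the errors uniform in the volume.

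Decompose the field operator as $\psi=\psi_0+\psi_+$, with $\psi_0(X,z)=\pi^{-1/2}\chi(z)c_X$. Here $c_X$ annihilates $K_X$, so $n_X=c_X^*c_X/k(X)$ is the number operator of one mode. Set

$$M=\theta^2/a,\qquad D_X=c_X^2\min(1,M/n_X),\qquad\varphi_M(t)=\begin{cases}t^2,&t\le M,\\2Mt-M^2,&t>M.\end{cases}$$

On each eigenspace of $n_X$ one checks directly that

$$\begin{gathered}\|D_X\|\le2M,\qquad0\le D_X^*D_X\le c_X^{*2}D_X,\qquad D_X^*c_Xc_X^*D_X\le2Mc_X^{*2}D_X,\\2c_X^{*2}D_X-D_X^*D_X\ge k^2\,[\varphi_M(n_X)-n_X].\end{gathered}\tag{16}$$

Fix a normalized state $\Psi$ with a definite number of atoms, and put

$$\mathcal C=\int\langle c_X^{*2}D_X\rangle d\nu,\qquad\mathcal D=\int\langle D_X^*D_X\rangle d\nu\le\mathcal C.$$

Write $x,y=\bar x\pm s/2$ with $\bar x=(X,Z)$, and let $d(\bar x)=\pi^{-1}\chi(Z)^2D_X$. Then $\int\|d\Psi\|^2d\bar x=g\mathcal D/4\pi a$.

Assume first that $v$ is bounded. The interaction energy is $V=\frac12\iint v(s)\|\psi(x)\psi(y)\Psi\|^2$. Expanding $\|\psi(x)\psi(y)\Psi-f(s)d(\bar x)\Psi\|^2\ge0$ gives

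$$V\ge\operatorname{Re}\iint G(s)\langle\psi(x)\psi(y)\Psi,d(\bar x)\Psi\rangle\,ds\,d\bar x-\frac{g\mathcal D}{8\pi a}\int Gf.\tag{17}$$

We treat the three parts of $\psi\psi$ in turn.

**Two LLL operators.** By the mean value property of holomorphic functions, the average of $\psi_0(x)\psi_0(y)$ over rotations of $s$ about the axis is

$$\psi_0(\bar x)^2\,e^{-(s_1^2+s_2^2+\gamma s_3^2)/4}.$$

This part therefore contributes at least $(1-Ca^2)g\mathcal C$.

**One LLL operator.** Let $Y$ be the transverse part of $y$, and write $c_Y=\kappa c_X+c_\perp$ with $\kappa=K_X(Y)/k(X)$. Then $|\kappa|\le2$, and $c_\perp$ commutes with $c_X$ and $c_X^*$.

The operator $c_\perp$ corresponds to the linear functional

$$w(Y)-\kappa w(X)=\Lambda(w)-\Lambda(K_X)\,w(X)/k(X),\qquad\Lambda(w)=w(Y)-e^{i\vartheta}w(X).$$

By Eq. (11), its squared modulus is at most $Ca^2\int_{B(X,1)}|w|^2d\nu$. Consequently $[c_\perp,c_\perp^*]\le Ca^2$, and $\int\|c_\perp\Psi\|^2d\nu(X)\le Ca^2N_0$ for fixed $s$. We have

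$$\|c_\perp^*D_X\Psi\|^2=\|D_Xc_\perp\Psi\|^2+[c_\perp,c_\perp^*]\,\|D_X\Psi\|^2,$$

so Eq. (16) yields

$$\int\|\psi_0^*(y)d(\bar x)\Psi\|^2d\bar x\le C(M\mathcal C+M^2a^2N_0).$$

By Cauchy–Schwarz, the mixed terms in Eq. (17) are bounded in modulus by

$$Ca\,N_+^{1/2}(M\mathcal C+M^2a^2N_0)^{1/2}\le\theta N_++C\theta a\,\mathcal C+Ca^2N_0.\tag{18}$$

**No LLL operator.** This part equals $\operatorname{Re}\int\langle\psi_+(x)\Psi,\Xi(x)\rangle dx$, where

$$\Xi(x)=\int G(x-y)\,\psi_+^*(y)\,d(\bar x)\Psi\,dy.$$

Let $t=\theta+(1-\theta)(h-\theta^{-1})_+$. Completing the square bounds this part below by

$$-\langle d\Gamma(QtQ)\rangle-\tfrac14\langle\Xi,t^{-1}\Xi\rangle.$$

Put $h'=h+2+\gamma/2$. We have $t\ge(1-\theta)^2h'$ where $h\ge C\theta^{-2}$, and $t\ge\theta$ everywhere. Therefore

$$t^{-1}\le\mathcal T:=(1-\theta)^{-2}h'^{-1}+C\theta^{-1}e^{-\theta^2h'}.$$

The diamagnetic inequality bounds $|e^{-\tau h'}(x,x')|$ by $e^{-\tau}$ times the periodized free heat kernel. Hence $|\mathcal T(x,x')|\le\mathcal K(x-x')$, where

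$$\int\mathcal K\le\frac C\theta,\qquad\mathcal K(s)\le\frac{(1-\theta)^{-2}}{2\pi|s|}+C\theta^{-4}\quad(|s|\le1).\tag{19}$$

In $\langle\Xi,\mathcal T\Xi\rangle$ use $\psi_+(y)\psi_+^*(y')=Q(y,y')+\psi_+^*(y')\psi_+(y)$. The operator $d$ commutes with $\psi_+$. By Young's inequality, the normal-ordered term is at most

$$CM^2\Big(\int G\Big)^2\Big(\int\mathcal K\Big)N_+\le C\theta^3N_+.$$

The other term is $\langle\Phi,(\mathcal T\otimes Q)\Phi\rangle$ with $\Phi(x,y)=G(x-y)d(\bar x)\Psi$. It increases when $Q$ is replaced by $1$. Cauchy–Schwarz in $y$, with Eqs. (4) and (19), then bounds it by

$$\frac{g\mathcal D}{4\pi a}\iint G(s)\mathcal K(s-s')G(s')\le\frac{g\mathcal D}{4\pi a}\Big[2\int G(1-f)+C\theta a\Big].\tag{20}$$

One quarter of the leading term combines with the last term of Eq. (17). Since $\int Gf+\int G(1-f)=4\pi a$, together they contribute $-g\mathcal D/2$. Collecting the three parts and using $\mathcal C\le2\mathcal C-\mathcal D$,

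$$V+\langle d\Gamma(QtQ)\rangle\ge\tfrac12g(1-C\theta)(2\mathcal C-\mathcal D)-C\theta N_+-Ca^2N_0.$$

With Eq. (16), we arrive at the operator inequality

$$H\ge d\Gamma\big(Q(h-t-C\theta)Q\big)+\frac g2(1-C\theta)\int k^2\varphi_M(n_X)\,d\nu-Ca\hat N_0.\tag{21}$$

No constant depends on $\sup v$. Applying the argument to $\min(v,K)$ and letting $K\to\infty$ extends Eq. (21) to all our potentials.

### D. Upper bound on the pressure

Unless stated otherwise, we now take

$$\ell=\theta^{-7},\qquad\theta^{-8}\le L\le\theta^{-9},\qquad|\xi|\le3\theta^{-1/4}.\tag{22}$$

The right side of Eq. (21) decouples the LLL from the other levels. A level with $0<E\le1/\theta$ is shifted by $O(\theta)$. A higher level retains the energy $1/\theta+\theta(E-1/\theta)-O(\theta)$, and these levels together contribute an exponentially small amount. The excited levels thus contribute at most $\Pi_+(\mu)+C\theta$ to $\Pi_L$.

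For the LLL, let $|w\rangle$ be the coherent states and $\operatorname{Op}(B)=\int B(w)|w\rangle\langle w|Dw$. We use the Berezin–Lieb inequality [17],

$$\operatorname{Tr}e^{-\operatorname{Op}(B)}\le\int e^{-B}Dw.$$

We have $\operatorname{Op}(\|w\|^2)=\hat N_0+J$. On the eigenspace $n_X=n$, the operator $\operatorname{Op}\big(\varphi_M(|w(X)|^2/k)\big)$ equals $\int_0^\infty\varphi_M(t)t^ne^{-t}dt/n!$. This gamma distribution has mean and variance $n+1$. Since $\varphi_M''\le2$ and $\varphi_M'(t)\le2t$, the integral is at most $\varphi_M(n)+3n+2$. Moreover, $k^2\varphi_M(t/k)\ge\varphi_{M/2}(t)$.

Put $\lambda_-=(1-C\theta)\lambda$ and rescale $w$ by $\lambda_-^{-1/4}$. The LLL trace is then at most

$$e^{CJ\theta}\lambda_-^{-J/2}\int e^{\xi'\|w\|^2-\mathcal U(w)/2}Dw,\qquad\mathcal U(w)=\int\varphi_{M'}(|w|^2)\,d\nu,\tag{23}$$

where $\xi'=(\beta\mu+C\lambda)/\sqrt{\lambda_-}$ and $M'=M\sqrt{\lambda_-}/2\ge c\theta^{-10}$.

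It remains to remove the cutoff $M'$. The function $\varphi_{M'}$ is convex, and $\varphi_{M'}(Ct)\le C^2\varphi_{M'}(t)$ for $C\ge1$. Thus Eq. (11) implies $\varphi_{M'}(|w(X)|^2)\le C\mathcal U$ for every $X$. If $\mathcal U\le cM'^2$ with $c$ small, then $|w|^2\le M'$ everywhere and $\mathcal U=\int|w|^4d\nu$. This region contributes at most $e^{Jp_J(\xi')}$ to the integral.

In the complementary region, apply $\varphi_{M'}(t)\ge2m't-m'^2$, with $m'=2(|\xi'|+1)$, to half of $\mathcal U$. That region contributes at most

$$\exp\big[-cM'^2/4+J(|\xi'|+1)^2\big].$$

This is smaller than $e^{Jp_J(\xi')}$ by Eq. (14), because $M'^2\ge c\theta^{-20}$ while $J(1+\xi'^2)\le C\theta^{-19}$. Using Eq. (14) once more to replace $\xi'$ by $\xi$, we find

$$\Pi_L(\mu)\le\Pi_+(0)+\tfrac12\ln(1/\lambda)+p_J(\xi)+C\theta^{1/2}.\tag{24}$$

### E. Lower bound on the pressure

We use a Jastrow factor [18]. Put $R=a/\theta=\theta^{23}$. Let $f_R=f/(1-\theta)$ for $|s|<R$ and $f_R=1$ otherwise, and let $U=|\nabla f_R|^2+vf_R^2$. Then

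$$\int U=\frac{4\pi a}{1-\theta},\qquad\int|\nabla f_R|\le CR^2,\qquad\int(1-f_R^2)\le CR^3.$$

Define $F=\prod_{i<j}f_R(x_i-x_j)\le1$ and $\Psi=|w\rangle\otimes|\mathbf n\rangle$. Here $\mathbf n$ lists the occupation numbers of an eigenbasis of the excited levels. The vector $\Psi$ is an eigenvector of $d\Gamma(h)$, with eigenvalue $E_{\mathbf n}$. Since $F$ is real, integration by parts gives $\langle F\Psi,HF\Psi\rangle\le E_{\mathbf n}\|F\Psi\|^2+\langle W\rangle_\Psi$, where

$$W=\sum_{i<j}U(x_i-x_j)+\frac12\sum_{i,j,l\text{ distinct}}|\nabla f_R(x_i-x_j)|\,|\nabla f_R(x_i-x_l)|.$$

The variance of $\hat N$ in $\Psi$ is $\|w\|^2$. We bound $Z_L$ below by $\operatorname{Tr}Fe^{-\beta(H-\mu\hat N)}F$ and apply Jensen's inequality to each $F\Psi$:

$$Z_L\ge\int Dw\sum_{\mathbf n}\|F\Psi\|^2\exp\Big[-\beta(E_{\mathbf n}-\mu|\mathbf n|)+\beta\mu\|w\|^2-\frac{\beta|\mu|\,\|w\|}{\|F\Psi\|}-\frac{\beta\langle W\rangle_\Psi}{\|F\Psi\|^2}\Big].\tag{25}$$

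Let $u=\pi^{-1/2}w\chi$, and write

$$\langle W\rangle_\Psi=\tfrac12\iint U(x-y)|u(x)u(y)|^2+W_1.$$

The first term is at most $\frac{g}{2(1-\theta)}\int|w|^4d\nu$. The remainder $W_1$ is nonnegative, because terms that change $\hat N_+$ have zero expectation.

Now average over $\mathbf n$ with the ideal Gibbs weights. The gap above the LLL and the diamagnetic inequality bound the thermal density by $\rho_+(x)\le Ce^{-\beta h}(x,x)\le Ce^{-cz^2}$. By Wick's theorem, the pair density exceeds $|u(x)u(y)|^2$ by at most

$$2|u(x)|^2\rho_+(y)+2|u(y)|^2\rho_+(x)+2\rho_+(x)\rho_+(y).$$

The three-body density is at most $C\prod_i(|u(x_i)|^2+\rho_+(x_i))$. Using also $1-F^2\le\sum_{i<j}(1-f_R^2)$, we get

$$\begin{aligned}\mathbb E_{\mathbf n}W_1&\le Ca(\|w\|^2+J)+CR^4\Big(\int|w|^6d\nu+J\Big),\\\mathbb E_{\mathbf n}(1-\|F\Psi\|^2)&\le CR^3\Big(\int|w|^4d\nu+J\Big).\end{aligned}$$

Draw $w$ with weight $\exp(\beta\mu\|w\|^2-\frac12\lambda_+\int|w|^4d\nu)$, where $\lambda_+=\lambda/(1-\theta)^2$. By Eqs. (14) and (15) and Markov's inequality, with probability at least $\frac12$,

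$$\|w\|^2\le CJ\theta^{-13},\qquad\int|w|^4d\nu\le CJ\theta^{-25}.$$

For such $w$ we have $\int|w|^6d\nu\le2\|w\|^2\int|w|^4d\nu\le CJ^2\theta^{-38}$ and $|\mu|\,\|w\|\le J\theta$. The two averages above are then $O(J\theta^{11})$ and $O(\theta^{26})$.

A second use of Markov's inequality gives $W_1\le J\theta$ and $\|F\Psi\|^2\ge1-\theta$, on a set of pairs $(w,\mathbf n)$ of probability at least $\frac14$. Restricting Eq. (25) to this set gives

$$\Pi_L(\mu)\ge\Pi_+(\mu)+\tfrac12\ln(1/\lambda_+)+p_J(\beta\mu/\sqrt{\lambda_+})-C\theta.\tag{26}$$

We also need the outer part of the cloud, where $\mu\le\mu_1:=-T\sqrt\lambda\,\theta^{-1/4}$. Here we take $L$ of order $\theta^{-20}$, keep $\ell=\theta^{-7}$, and use occupation states for all levels, including the LLL.

The ideal density is at most $e^{-\beta h}(x,x)/(e^{\beta|\mu|}-1)\le Ce^{-cz^2}/|\mu|$. The averages of $\langle W\rangle_\Psi$ and $1-\|F\Psi\|^2$ are therefore at most $CJa/\mu^2$ and $CR^3J/\mu^2\le C\theta^5$. The same argument gives $\Pi_L\ge\Pi_0-Ca/\mu^2-C/J$. By Eq. (9),

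$$(1-C\theta^{13})\,\Pi_0(\mu-C\theta^{14})-\frac{Ca}{\mu^2}-C\theta^{40}\le\Pi(\mu)\le\Pi_0(\mu).\tag{27}$$

### F. Thermodynamic potential

Insert Eqs. (24) and (26) into Eq. (9). The shift $C\ell^{-2}$ changes $\xi$ by $O(\theta^2)$, and $\ell/L\le\theta$. By Eq. (14), for $|\xi|\le2\theta^{-1/4}$,

$$\big|\Pi(\mu)-\Pi_+(0)-\tfrac12\ln(1/\lambda)-p_J(\xi)\big|\le C\theta^{1/2}.\tag{28}$$

Only $p_J$ depends on $L$ here. Hence $p_J(\xi)$ varies by at most $C\theta^{1/2}$ as $L$ runs through $[\theta^{-8},\theta^{-9}]$.

Apply this observation to hard spheres, with $\theta_0=\theta$ and $\theta_{i+1}=\theta_i^{17/16}$. Successive intervals share admissible values of $L$, and $\sum_i\theta_i^{1/2}\le C\theta^{1/2}$. Thus $p=\lim_{J\to\infty}p_J$ exists, and $|p-p_J|\le C\theta^{1/2}$ in the range of Eq. (28). We have proved that, **uniformly for $|\xi|\le2a^{-1/96}$,**

$$\boxed{\ \Pi(\mu)=\Pi_+(0)+\tfrac12\ln\frac1\lambda+p(\xi)+O(a^{1/48}).\ }\tag{29}$$

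The convex function $p$ depends on no parameter of the gas. To bound it, put $b_A=\liminf b_J$ and

$$p^{(b)}(\xi)=\max_{\rho>0}\big[1+\ln\rho+\xi\rho-\tfrac12b\rho^2\big].$$

Equation (13) with $\rho=0$ gives a lower bound. Inserting $\int|w|^4d\nu\ge b_J\|w\|^4/J$ into Eq. (12) and integrating radially by Laplace's method gives an upper bound. The result is

$$p^{(2)}\le p\le p^{(b_A)}.\tag{30}$$

For large positive $\xi$ we also use Eq. (13) with $\rho=\xi/b_J$ and $\sigma=1/\xi$. Consequently

$$p(\xi)=\begin{cases}-\ln|\xi|+O(\xi^{-2}),&\xi\to-\infty,\\[2pt]\xi^2/(2b_A)+O(\ln\xi),&\xi\to+\infty.\end{cases}\tag{31}$$

Abrikosov's square lattice, admissible when $J$ is a square, gives $b_A<1.19$. Recent work identifies the constant with the triangular value $1.1596$, which we do not need [19].

Also $b_A>1$. Otherwise a sequence of LLL functions would have $|w|^2\to1$ in $L^2$ on a unit square. A subsequence would converge locally to a function of modulus one. This is impossible, because $r^2/2$ is not harmonic.

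The normal-state HF pressure $p^{(2)}$ grows as $\xi^2/4$, and a Thomas–Fermi condensate gives $\xi^2/2$. Since $1<b_A<2$, neither has the correct coefficient.

Finally we integrate over $\mu$. Use Eq. (27) for $-T\ln(1/a)\le\mu\le\mu_1$, and $0\le\Pi\le\Pi_0\le Ce^{\beta\mu}$ below that range. This yields

$$0\le\int_{-\infty}^{\mu_1}(\Pi_0-\Pi)\,d\mu\le C\big(\theta^{13}+a/|\mu_1|\big)\le C\theta^{49/4}.\tag{32}$$

For $\mu_1\le\mu<0$ we have $\Pi_0=\Pi_+(0)+\frac12\ln(1/\lambda)-\ln|\xi|+O(|\mu|)$. Define

$$\bar q_0=\int_{-\infty}^0\Pi_0\,d\mu=T\sum_{j\ge1}\frac{j^{-2}}{(1-e^{-2j\beta})(1-e^{-\gamma j\beta})},$$

$$\mathcal R(\xi)=\int_{-\infty}^0\big[p(\xi')+\ln|\xi'|\big]d\xi'+\int_0^\xi p(\xi')\,d\xi'.$$

By Eq. (31), the part of the first integral in $\mathcal R$ below $-\theta^{-1/4}$ is $O(\theta^{1/4})$. Integrating Eq. (29) from $\mu_1$ to $\mu$ and adding Eq. (32), we obtain, **uniformly for $|\xi|<2a^{-1/96}$,**

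$$\boxed{\ \lim_{\delta\to0}\delta q=\bar q_0+\mu\Big[\Pi_+(0)+\tfrac12\ln\frac1\lambda\Big]+T\sqrt\lambda\;\mathcal R(\xi)+O(a^{1/2+1/96}).\ }\tag{33}$$

Integrating Eq. (30) gives $-\frac43\sqrt2\le\mathcal R(0)\le-\frac43$. Thus the correction of order $\sqrt a$ does not vanish, and it exceeds the error.

At large $T$ we have $\bar q_0\sim\zeta(4)T^3/2\gamma$ and $\Pi_+(0)\sim\zeta(3)T^2/2\gamma$. Since $2\gamma\delta=\omega_g^3(1-\alpha^2)$, these terms reproduce the two zeta-function terms of Eq. (1). The remaining terms of Eq. (33) take the place of $q_0$.

## IV. Thermodynamic parameters

In this section $|\xi|\le a^{-1/96}$, and each formula holds for every limit point as $\delta\to0$.

### A. Condensate fraction and critical temperature

Equations (10) and (29) give the equation of state

$$\delta N=T\Big[\Pi_+(0)+\tfrac12\ln\frac1\lambda+p(\xi)\Big]+O(a^{1/48}).\tag{34}$$

The role of the condensate number is played by the LLL population $N_0$. We make no claim that a single orbital is macroscopically occupied.

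To find $N_0$, let $q_\tau$ be the potential of $H-\tau\hat N_+$, with $\tau=\pm\theta^{1/2}$. By convexity, $\beta\tau N_+\le q_\tau-q$. We therefore need only an upper bound on $q_\tau$.

The kernel of $\sum_j\eta_jP\eta_j$ is

$$P(x,y)\Big[1-\tfrac12\sum_j\big(\eta_j(x)-\eta_j(y)\big)^2\Big].$$

Since $P$ decays as a Gaussian, this operator differs from $P$ by $O(\ell^{-2})$ in norm. On a column of side $L-\ell$, the planar and periodic projections also differ by $O(\ell^{-2})$. The localization of Section III A therefore gives

$$\limsup_{\delta\to0}\delta q_\tau\le(1+C\ell/L)\int_{-\infty}^{\mu+C\ell^{-2}}\Pi_{L,\tau}(\mu')\,d\mu',$$

where $\Pi_{L,\tau}$ is the perturbed torus pressure and $L$, $\ell$ are as in Eq. (22).

For $\mu'\le\mu_1$, dropping the interaction gives $\Pi_{L,\tau}\le\Pi_0(\mu')+\Pi_+(\mu'+\tau)-\Pi_+(\mu')$. For $\mu'\ge\mu_1$, Eq. (24) holds with $\Pi_+(0)$ replaced by $\Pi_+(\tau)$, so this range contributes $O(\theta^{11})$. Comparison with Eq. (33) yields

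$$\limsup_{\delta\to0}\delta(q_\tau-q)\le\tau\Pi_+(0)+C\theta.$$

The two signs of $\tau$ give $\delta N_+=T\Pi_+(0)+O(a^{1/48})$. Hence

$$\frac{N_0}{N}=\frac{\frac12\ln(1/\lambda)+p(\xi)}{\Pi_+(0)+\frac12\ln(1/\lambda)+p(\xi)}+O(a^{1/48}).\tag{35}$$

When $\xi^2\gg\ln(1/a)$, Eq. (31) gives $\mu^2\simeq2b_Ag\,\delta N_0$. This is the square-root law known for the ground state [2,8], and it replaces the power $2/5$ used in [4].

The passage between the two behaviors in Eq. (31) occurs at $\xi$ of order one. We mark it by the temperature $T_*$ at which $\mu=0$ for the given $N$. Then

$$\delta N=T_*\Big[\Pi_+(0)\big|_{T_*}+\tfrac12\ln\frac{T_*}{a\sqrt{8\gamma/\pi}}+p(0)\Big]+O(a^{1/48}),\tag{36}$$

and Eq. (30) gives $\frac12(1-\ln2)\le p(0)\le\frac12$.

The main term increases with $T_*$ and decreases with $a$. At fixed $\delta N$, multiplying a small $a$ by a fixed factor greater than one therefore **raises** $T_*$. The dependence is logarithmic, whereas the semiclassical theory predicts a downward power-law shift of its transition temperature.

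### B. Entropy of the system

The entropy is $S=\partial_T(Tq)$ at fixed $\mu$, and $Tq$ is convex in $T$. By Eqs. (14) and (33), $|\bar q-\bar q_0|\le C\theta^{11}$. We bound $S$ above and below by difference quotients with step $\theta^{11/2}$. This gives

$$\delta S=\Sigma(T)+O(a^{1/5}),\qquad\Sigma(T)=\frac{d}{dT}\big(T\bar q_0\big).\tag{37}$$

Dividing by Eq. (34),

$$\frac SN=\frac{\Sigma(T)/T}{\Pi_+(0)+\frac12\ln(1/\lambda)+p(\xi)}+O(a^{1/48}).\tag{38}$$

To this accuracy the total entropy has its saturated ideal-gas value. The interaction enters the entropy per atom through the denominator.

### C. Heat capacity

Fix $\delta N$ according to Eq. (36). The function $\Pi$ is convex, positive and vanishes as $\mu\to-\infty$, so it is strictly increasing. Hence the chemical potential converges as $\delta\to0$. The convergence in Eq. (10) is locally uniform in $\mu$, so Eq. (37) applies at fixed $N$.

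By Eq. (34), the value of $\xi$ at temperature $T$ satisfies

$$p(\xi)=\tfrac12\ln(1/a)\,(T_*/T-1)+O(1).$$

By Eq. (31), the range $|\xi|\le a^{-1/96}$ therefore contains the whole interval $T_*/2\le T\le1.02\,T_*$. The region where $\xi$ is of order one has width of order $1/\ln(1/a)$.

The heat capacity at fixed $N$ is $C_N=T\,dS/dT$. Let $\overline{C_N/T}$ be the average of $C_N/T$ over a subinterval of length $a^{1/10}$ containing $T$. Equation (37) gives

$$\delta\;\overline{C_N/T}=\Sigma'(T)+O(a^{1/10}).\tag{39}$$

The same smooth function appears on both sides of $T_*$. At this resolution, which is much finer than the crossover, there is no jump of the order $(1-\alpha^2)^{-1}$ predicted by semiclassical theory.

At large $T$, the quantity $T\Sigma'/\delta$ approaches $12\zeta(4)T^3/[\omega_g^3(1-\alpha^2)]$. This is the low-temperature branch of [4], which here continues through $T_*$.

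## V. Conclusion

We have derived the thermodynamic potential of a dilute rotating Bose gas at the centrifugal limit from its many-body Hamiltonian, for any short-range repulsion. The result consists of an ideal thermal cloud and a universal LLL term, with an error smaller than the first interaction correction. It determines the equation of state, the LLL fraction, a logarithmic crossover temperature, the entropy and the averaged heat capacity.

The limit $\alpha\to1$ is taken first, at fixed temperature and axial frequency, so slower rotation is not covered. The error exponents are not optimal. The function $p$ is defined exactly and bounded explicitly, but it is not known in closed form. Our estimates do not exclude a weaker singularity associated with melting of the vortex lattice.

## References

1. V. Schweikhard et al., Phys. Rev. Lett. **92**, 040404 (2004).
2. N. R. Cooper, Adv. Phys. **57**, 539 (2008).
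3. F. Dalfovo, S. Giorgini, L. P. Pitaevskii and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999); S. Stringari, Phys. Rev. Lett. **82**, 4371 (1999).
4. A. S. Hassan, A. M. El-Badry and S. S. M. Soliman, arXiv:1609.03606.
5. R. Seiringer, Commun. Math. Phys. **279**, 595 (2008); J. Yin, J. Stat. Phys. **141**, 683 (2010); G. Basti, C. Boccato, S. Cenatiempo and A. Deuchert, arXiv:2507.20877.
6. A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019); A. Deuchert and R. Seiringer, arXiv:2009.00992.
7. M. Lewin and R. Seiringer, J. Stat. Phys. **137**, 1040 (2009).
8. E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **79**, 063626 (2009); D.-T. Nguyen and N. Rougerie, arXiv:2201.04418.
9. G. J. Ruggeri and D. J. Thouless, J. Phys. F **6**, 2063 (1976); B. Rosenstein and D. Li, Rev. Mod. Phys. **82**, 109 (2010).
10. B. Jeevanesan and S. Moroz, arXiv:1910.07808.
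11. M. Lewin, P. T. Nam and N. Rougerie, Invent. Math. **224**, 315 (2021); J. Fröhlich, A. Knowles, B. Schlein and V. Sohinger, J. Amer. Math. Soc. **35**, 955 (2022).
12. N. Prokof'ev, O. Ruebenacker and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001).
13. E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005), Appendix C. For truncation of $v$, see also Lemma 1 of Seiringer's paper in [5].
14. D. W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, 1971).
15. B. Brietzke, S. Fournais and J. P. Solovej, arXiv:1901.00539; P. T. Nam, M. Napiórkowski, J. Ricaud and A. Triay, arXiv:2001.04364.
16. E. H. Lieb, R. Seiringer and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).
17. F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
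18. R. Jastrow, Phys. Rev. **98**, 1479 (1955); F. J. Dyson, Phys. Rev. **106**, 20 (1957).
19. A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957); G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.
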